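\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Nonlocal dispersal operators in time-periodic media]{Nonlocal dispersal operators in time-periodic media: principal eigenmeasures, Liouville theorem and concentration}
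\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal dispersal equation
$$
u_t(t,x)=D\left[\int_\Om J(x-y)u(t,y)dy-u(t,x)\right]+a(t,x)u(t,x),\quad x\in\Ob,
$$
where $\Om\subset\R^N$ is a bounded domain, $J$ need not be symmetric, and $a$ is any continuous time-periodic function. Shen and Vo obtained a principal eigenvalue under a non-integrability condition on the time average of $a$. We develop the principal spectral theory without such a condition. There is a threshold $D_*\geq0$ such that the nonnegative periodic eigenfunctions are continuous for $D>D_*$, integrable and unbounded for $D=D_*$, and measures with a singular part for $D<D_*$. We determine all of them. Although there is no spectral gap when $D\le D_*$, we prove for every $D$ that they give all nonnegative ancient solutions, and that they attract all normalized nonnegative solutions, uniformly in the initial data. For $D<D_*$ we give an asymptotic formula that identifies the limit, with a necessary and sufficient condition for its validity. Finally, we bound $D_*$ on both sides by an explicit integral and compute its exponential decay rate as the period tends to infinity.
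\end{abstract}

\subjclass[2020]{Primary 45C05, 47G20; secondary 35B40, 35B53}
\keywords{Nonlocal dispersal, principal eigenvalue, eigenmeasure, Liouville theorem, ratio limit theorem, concentration}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the nonnegative solutions of the nonlocal dispersal equation
\begin{equation}\label{eq}
u_t(t,x)=D\left[\int_\Om J(x-y)u(t,y)dy-u(t,x)\right]+a(t,x)u(t,x),\quad x\in\Ob,
\end{equation}
and the principal spectral theory of the operator
$$
L[\phi](t,x)=-\phi_t(t,x)+D\left[\int_\Om J(x-y)\phi(t,y)dy-\phi(t,x)\right]+a(t,x)\phi(t,x).
$$
Here $\Om\subset\R^N$ is bounded, open and connected, and $D>0$ is the dispersal rate. Our hypotheses are the following.
\begin{itemize}
\item[\bf(H1)] $J\in C(\R^N)$ is nonnegative and compactly supported, and $J(0)>0$.
\item[\bf(H2)] $a\in C(\R\times\Ob)$ is $T$-periodic in $t$.
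\end{itemize}

Equation \eqref{eq} is the linearization at zero of KPP models with long range dispersal and seasonal forcing. After division by the total mass, its solutions are also the trait distributions of a selection--mutation model in a periodic environment.

Let $\CC$ be the space of continuous $T$-periodic functions on $\R\times\Ob$. Let $\XX=\{\phi\in\CC:\phi_t\in\CC\}$ be the domain of $L$, and let $\XX^{++}$ be the set of its strictly positive elements. The \emph{principal spectrum point} is $\la_1=\inf\{\Re\la:\la\in\sigma(-L)\}$. It is called the \emph{principal eigenvalue} if it is an isolated eigenvalue with a nonnegative eigenfunction in $\XX$. The \emph{generalized principal eigenvalues} are
\begin{equation}\label{lap}
\begin{split}
\la_p&=\sup\{\la\in\R:(L+\la)[\phi]\le0\text{ for some }\phi\in\XX^{++}\},\\
\la_p'&=\inf\{\la\in\R:(L+\la)[\phi]\ge0\text{ for some }\phi\in\XX^{++}\}.
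\end{split}
\end{equation}
We also set
$$
a_T(x)=\frac1T\int_0^Ta(t,x)dt,\quad \bar a=\max_{\Ob}a_T,\quad b=\bar a-a_T,\quad \Sigma=\{b=0\},\quad \la_*=D-\bar a .
$$

Since $L$ has no smoothing effect in $x$, the principal eigenvalue need not exist, even when $a$ is independent of time \cite{Co10}. The next theorem collects the basic known results. They were proved under slightly stronger assumptions on $J$ and $\Om$, and we quote them for comparison only.

\begin{theorem}[\cite{RS,SV,SLLY}]\label{known}\leavevmode
\begin{enumerate}
\item {\rm(Rawal and Shen)} $\la_1$ is the principal eigenvalue if and only if $\la_1<\la_*$.
\item {\rm(Shen and Vo)} $\la_1$ is the principal eigenvalue, and $\la_1=\la_p=\la_p'$, provided that
\begin{equation}\label{SV}
1/b\notin L^1(\Om).
\end{equation}
\item {\rm(Su, Li, Lou and Yang)} The equalities $\la_1=\la_p=\la_p'$ hold without \eqref{SV}.
\end{enumerate}
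\end{theorem}

These results have been extended to cooperative systems; see Wang and Zhang \cite{WZ} and Wu, Li, Sun and Vo \cite{WLSV}. When no principal eigenvalue is available, these works approximate $L$ by operators that have one. This recovers the growth rate $-\la_1$, but it gives neither an eigenfunction nor the shape of solutions. The case left out is not exceptional: \eqref{SV} fails whenever $N\ge3$ and the maximum points of $a_T$ are nondegenerate. We give a theory that covers every $a$ and every $D$.

Let $\MM$ be the space of finite Borel measures on $\Ob$, with the total variation norm $\|\cdot\|$. We regard $L^1(\Om)$ as a subspace of $\MM$, and write $\wto$ for convergence against continuous functions. Equation \eqref{eq} is a linear ordinary differential equation in $\MM$ if the integral is read as the continuous function $\int_{\Ob}J(\cdot-y)u(t,dy)$.

\begin{definition}
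A \emph{principal eigenmeasure} is a nonzero, nonnegative, $T$-periodic $\vp\in C^1(\R;\MM)$ such that $L[\vp]+\la\vp=0$ for some $\la\in\R$. The set of all of them is denoted by $\EE$.
\end{definition}

Put
$$
A(t,x)=\int_0^t[a(s,x)-a_T(x)]ds,\qquad k(t,x,y)=J(x-y)e^{A(t,y)-A(t,x)},
$$
and define
$$
(Kw)(t,x)=\int_{\Ob}k(t,x,y)w(t,dy),\qquad (Rg)(t,x)=\int_0^\infty e^{-sb(x)}g(t-s,x)ds .
$$
If $1/b\in L^1(\Om)$, then $G=KR$ is a compact operator on $\CC$ with spectral radius $r(G)>0$ (Lemma \ref{lem-G}). The threshold, which does not depend on $D$, is
$$
D_*=\begin{cases}0,&1/b\notin L^1(\Om),\\ 1/r(G),&1/b\in L^1(\Om).\end{cases}
$$
For $D<D_*$ and $\nu\in\MM$, we set
\begin{equation}\label{phinu}
g_\nu=(I-DG)^{-1}DK\nu\in\CC,\qquad \vp_\nu(t)=e^{A(t,\cdot)}\big[\nu+(Rg_\nu)(t,\cdot)\,dx\big].
\end{equation}

\begin{thmx}[Principal eigenmeasures and sup-inf characterizations]\label{A}
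Suppose {\bf(H1)} and {\bf(H2)}. For every $D>0$ the set $\EE$ is nonempty, and all its elements have the eigenvalue $\la_1$.
\begin{enumerate}
\item If $D>D_*$, then $\la_1<\la_*$ is the principal eigenvalue, and $\EE$ consists of the positive multiples of one function $\vp\in\XX^{++}$.
\item If $D=D_*$, then $\la_1=\la_*$, and $\EE$ consists of the positive multiples of one integrable function $\vp$. It satisfies $c/b\le\vp\le C/b$ with $c,C>0$.
\item If $D<D_*$, then $\la_1=\la_*$, and $\nu\mapsto\vp_\nu$ is a bijection from the nonzero nonnegative measures on $\Sigma$ onto $\EE$.
\item One has $\la_p=\la_p'=\la_1$. Each of the two extrema in \eqref{lap} is attained if and only if $D>D_*$. Moreover,
\begin{equation}\label{minmax}
D_*=\inf_{\phi\in\XX^{++}}\ \max_{\R\times\Ob}\ \frac{\phi_t+(\bar a-a)\phi}{\int_\Om J(x-y)\phi(t,y)dy}.
\end{equation}
\end{enumerate}
\end{thmx}

The main theorem of \cite{SV} is the case $D_*=0$, and \eqref{SV} is necessary and sufficient for the principal eigenvalue to exist for all $D$.

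Several parts of Theorem \ref{A} have antecedents. The reduction to a compact operator goes back to B\"urger \cite{Bu}. A threshold, defined as a limit of spectral radii, is implicit in \cite{RS} and in \cite[Theorem 1.3]{WLSV}. Liang, Zhang and Zhang \cite{LZZ} obtain such a threshold for transport--nonlocal operators on compact manifolds. The equalities in (4) are Theorem \ref{known}(3), which we reprove without symmetry. For time-independent coefficients, integrable and singular eigenfunctions were studied by B\"urger and Bomze \cite{BB}, Coville \cite{Co13} and Griette \cite{Gr}. What Theorem \ref{A} adds is the description of the periodic problem at and below the threshold.

Our central result is that $\EE$ governs all nonnegative solutions. For $D\le D_*$ the number $\la_1$ is not an eigenvalue with a positive continuous eigenfunction, there is no spectral gap, and $L$ is not self-adjoint, so the usual arguments do not apply. Let $u(t;\mu)$ be the solution of \eqref{eq} with $u(0)=\mu$. We write $\hat\mu=\mu/\|\mu\|$, and let $\operatorname{dist}$ be a metric for the weak convergence of probability measures on $\Ob$.

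\begin{thmx}[Liouville theorem and global dynamics]\label{B}
Suppose {\bf(H1)} and {\bf(H2)}, and let $D>0$.
\begin{enumerate}
\item Every nonzero nonnegative solution $u\in C^1((-\infty,t_0];\MM)$ of \eqref{eq} has the form $e^{-\la_1t}\vp(t)$ with $\vp\in\EE$. In particular, there is such a solution with values in $L^\infty(\Om)$ if and only if $D>D_*$, and with values in $L^1(\Om)$ if and only if $D\ge D_*$.
\end{enumerate}
The following limits hold as $t\to\infty$, uniformly over all nonzero nonnegative $\mu\in\MM$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\|e^{\la_1T}u(t+T;\mu)-u(t;\mu)\|\,/\,\|u(t;\mu)\|\to0$.
\item If $D\ge D_*$ and $\vp\in\EE$, then $\|\hat u(t;\mu)-\hat\vp(t)\|\to0$.
\item If $D<D_*$, then $\inf_{\vp\in\EE}\operatorname{dist}(\hat u(t;\mu),\hat\vp(t))\to0$. In particular, if $\Sigma=\{x_0\}$, then $\hat u(t;\mu)-\hat\vp_{\de_{x_0}}(t)\wto0$.
\end{enumerate}
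\end{thmx}

Statement (1) assumes neither periodicity nor a growth bound. By (4), below the threshold a positive fraction of the population concentrates on the null set $\Sigma$.

For $D>D_*$ the convergence is the classical Perron--Frobenius behavior. For $D\le D_*$, the closest results known to us concern the house of cards model, in which the integral operator has rank one. Cloez and Gabriel \cite{CG} proved convergence and concentration results for it with time-independent coefficients, in some cases with rates. Coron and H\'enard \cite{CH} treated a periodic version in discrete time. To our knowledge, Theorem \ref{B} for $D\le D_*$ is new for general kernels even if $a$ does not depend on $t$. Its proof adapts the binomial argument behind the ratio limit theorems for Markov chains of Kingman and Orey \cite{KO} and Gerl \cite{Ge}. We make that argument uniform in the initial measure, and the uniformity yields the Liouville theorem.

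If $D<D_*$ and $\Sigma$ has several points, one must still decide which eigenmeasure a solution selects. The answer involves
$$
Z(t)=\int_\Om e^{-tb(x)}dx,\qquad \xi_t=Z(t)^{-1}e^{-tb}dx,
$$
and the condition
\begin{equation}\label{S}
\lim_{M\to\infty}\limsup_{t\to\infty}\frac1{Z(t)}\int_M^{t-M}Z(s)Z(t-s)ds=0.
\end{equation}
This is the subexponentiality condition of renewal theory \cite{CNW}. It holds if $|\{b<2\ep\}|\le C|\{b<\ep\}|$ for all $\ep>0$, and hence if $|\{b<\ep\}|$ is comparable to a power of $\ep$ near $0$ (Remark \ref{rem-ex}).

\begin{thmx}[Selection of the limit below the threshold]\label{C}
Suppose {\bf(H1)}, {\bf(H2)} and $0<D<D_*$. Let $u=u(\cdot\,;u_0)$, where $u_0\in C(\Ob)$ is nonnegative and not identically zero.
\begin{enumerate}
\item The function
$$
h(x)=u_0(x)+D\int_0^\infty e^{\la_1s-A(s,x)}\int_\Om J(x-y)u(s,y)dy\,ds
$$
is continuous and positive on $\Ob$. Moreover $0\le h-u_0\le C\int_\Om u_0/b$, with $C$ independent of $u_0$.
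\item Let $\nu_t=he^{-tb}dx$. The formula
\begin{equation}\label{asym}
\big\|e^{\la_1t}u(t)-\vp_{\nu_t}(t)\big\|=o(Z(t))\quad\text{as }t\to\infty
\end{equation}
holds if and only if \eqref{S} holds.
\item Assume \eqref{S}. Then $\hat u(nT)$ converges weakly as $n\to\infty$ if and only if $\xi_t$ converges weakly as $t\to\infty$. If $\xi_t\wto\xi$, then $Z(t)^{-1}e^{\la_1t}u(t)-\vp_{h\xi}(t)\wto0$.
\end{enumerate}
\end{thmx}

For example, let $N\ge3$, $a_T\in C^2$ and $D<D_*$, and suppose that $\Sigma$ consists of nondegenerate interior maximum points $x_1,\dots,x_q$. Laplace's method and Theorem \ref{C} give
$$
t^{N/2}e^{\la_1t}u(t)-\vp_\nu(t)\wto0,\qquad \nu=\sum_{i=1}^q\frac{(2\pi)^{N/2}h(x_i)}{|\det\nabla^2a_T(x_i)|^{1/2}}\,\de_{x_i}.
$$
Taking for $u_0$ a sum of thin bumps, we see from (1) that the values $h(x_i)$ can approximate any prescribed nonnegative numbers. Thus for $q\geq2$ the limiting profile depends on the initial datum. Bonnefon, Coville and Legendre \cite{BCL} observed such a dependence numerically in a time-independent model. Remark \ref{rem-ex} gives a coefficient for which $\hat u(nT)$ diverges for every such $u_0$. Hence the approach to a set in Theorem \ref{B}(4) cannot be improved to convergence.

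It remains to locate the threshold. Let $\overline D_*$ be the threshold obtained by replacing $a$ with $a_T$, and put
$$
\Lambda=\max_{x\in\Ob}\int_\Om\frac{J(x-y)}{b(y)}dy,\qquad \omega=\sup\{|A(t,x)-A(t,y)|:t\in\R,\ J(x-y)>0\}.
$$
To vary the period, we take $a(t,x)=\mathsf a(t/T,x)$ with $\mathsf a$ fixed, continuous and $1$-periodic. Then $\bar a$, $b$ and $\overline D_*$ do not depend on $T$. Define
$$
m_n=\sup\sum_{j=1}^n\int_{t_{j-1}}^{t_j}[\mathsf a(t,x_j)-\bar a]dt,
$$
where the supremum is over $t_0\le\dots\le t_n$ and $x_1,\dots,x_n\in\Om$ with $J(x_{j+1}-x_j)>0$ for $j<n$. This sequence is finite, nonnegative and subadditive, so $\Theta=\lim_{n\to\infty}m_n/n$ exists. It is the best gain in growth per jump.

\begin{thmx}[Size of the threshold and effects of the period]\label{D}
Suppose {\bf(H1)}, {\bf(H2)} and $1/b\in L^1(\Om)$.
\begin{enumerate}
\item There is a constant $C_J$, depending only on $J$ and unchanged under $J\mapsto\sigma^{-N}J(\cdot/\sigma)$, such that
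$$
\frac1\Lambda\le\overline D_*\le\frac{C_J}\Lambda\qquad\text{and}\qquad e^{-\omega}\overline D_*\le D_*\le\overline D_*.
$$
Moreover, $D_*=\overline D_*$ if and only if $a-a_T$ is independent of $x$.
\item If $a(t,x)=\mathsf a(t/T,x)$, then
$$
\lim_{T\to0^+}D_*=\overline D_*\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\ln D_*}{T}=-\Theta .
$$
One has $\Theta=0$ if and only if some point of $\Ob$ maximizes $\mathsf a(t,\cdot)$ for every $t$.
\end{enumerate}
\end{thmx}

In particular, the principal eigenvalue exists if $D\Lambda>C_J$, and does not exist if $D\Lambda\le e^{-\omega}$. If the best location changes with the season, then in a slowly varying environment an exponentially small dispersal rate creates a principal eigenvalue. This parallels dispersal-induced growth in patch models \cite{Kat,BLSS}. The inequality $D_*\le\overline D_*$ rests on the averaging argument of Hutson, Shen and Vickers \cite{HSV}; see also \cite{RS}.

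Theorem \ref{B} gives no rate when $D\le D_*$, and we leave the following question.

\begin{description}
\item[Open problem] What is the rate of convergence in Theorem \ref{B}(3) when $D=D_*$, in terms of $Z$?
\end{description}

\textbf{Organization of the paper.} Section \ref{sec2} classifies the principal eigenmeasures and proves Theorem \ref{A}. Section \ref{sec3} establishes a uniform ratio limit theorem and deduces Theorem \ref{B}. Section \ref{sec4} treats the asymptotics below the threshold and proves Theorem \ref{C}. Theorem \ref{D} is proved in Section \ref{sec5}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Principal eigenmeasures and sup-inf characterizations}\label{sec2}

We prove Theorem \ref{A} after three lemmas. Let $K_t$ be the integral operator with kernel $k(t,\cdot,\cdot)$. The substitution $u=e^{-\la_*t+A}v$ turns \eqref{eq} into
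\begin{equation}\label{veq}
v_t=\BB(t)v,\qquad \BB(t)=DK_t-b.
\end{equation}
Correspondingly,
\begin{equation}\label{conj}
(L+\la_*-\al)[e^Aw]=e^A\big[-w_t+(\BB(t)-\al)w\big].
\end{equation}
The operators $\BB(t)$ are bounded, norm continuous and $T$-periodic, both on $C(\Ob)$ and on $\MM$. Let $U(t,s)$ be the invertible evolution family of \eqref{veq}, and let $P=U(T,0)$.

Fix $\de,j_0>0$ with $J\ge j_0$ on $B_{2\de}(0)$. Let $\underline K$ be the operator with kernel $(\de-|x-y|)_+$, so that $K_t\ge c\underline K$ for all $t$.

\begin{lemma}\label{lem-pos}
Let $\mu\in\MM$ be nonnegative.
\begin{enumerate}
\item There are $n_0\geq 1$ and $c>0$, independent of $\mu$, such that $\underline K^{n_0}\mu\ge c\|\mu\|$ on $\Ob$.
\item For $t\ge s$, the operator $U(t,s)-e^{-(t-s)b}$ has a continuous nonnegative kernel.
\item For each $\tau>0$ there is $c_\tau>0$, independent of $s$ and $\mu$, such that $U(s+\tau,s)\mu\ge c_\tau\|\mu\|\,dx$.
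\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $k_n$ of $\underline K^n$ is continuous. Every nonempty relatively open subset of $\Ob$ meets $\Om$ in a set of positive measure. Hence $k_n(x,y)>0$ and $|x'-x|<\de$ imply $k_{n+1}(x',y)>0$. The open sets $\{k_n>0\}$ therefore increase, and they cover $\Ob\times\Ob$ because $\Ob$ is connected. By compactness, one of them is all of $\Ob\times\Ob$.

(2) Iterate the formula $U(t,s)=e^{-(t-s)b}+\int_s^te^{-(t-\tau)b}DK_\tau U(\tau,s)d\tau$. For $n\ge1$, the $n$-th term has a continuous nonnegative kernel bounded by $C^n(t-s)^n/n!$.

(3) Since $\BB(t)+\|b\|_\infty\ge cD\underline K\ge0$, the Picard series gives
$$
U(s+\tau,s)\ge e^{-\tau\|b\|_\infty}\frac{(cD\tau)^{n_0}}{n_0!}\underline K^{n_0}.
$$
Now use (1).
\end{proof}

Let $\mathcal I=[0,\infty)$ if $1/b\in L^1(\Om)$, and $\mathcal I=(0,\infty)$ otherwise. For $\al\in\mathcal I$, define $R_\al$ as $R$ with $b$ replaced by $\al+b$. Put $G_\al=KR_\al$ and $r_\al=r(G_\al)$. At each $x$ with $\al+b(x)>0$, the function $w=R_\al g$ is the unique periodic solution of $w_t+(\al+b)w=g$.

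\begin{lemma}\label{lem-G}
Let $\al\in\mathcal I$.
\begin{enumerate}
\item $G_\al$ is compact on $\CC$, and $r_\al>0$ is an eigenvalue with a strictly positive eigenfunction $\ga_\al$.
\item Let $g\in\CC$ be nonnegative and nonzero. If $G_\al g\le\rho g$, then $r_\al\le\rho$. If $G_\al g\ge\rho g$, then $r_\al\ge\rho$. In either case, $r_\al=\rho$ forces $g$ to be a multiple of $\ga_\al$.
\item The function $\al\mapsto r_\al$ is continuous and strictly decreasing on $\mathcal I$. It tends to $0$ as $\al\to\infty$, and $1/r_\al\to D_*$ as $\al\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=R_\al g$ we have $|w|\le\|g\|_\infty/(\al+b)\in L^1(\Om)$, and hence $|w_t|\le2\|g\|_\infty$. As $k$ is uniformly continuous, $G_\al$ maps the unit ball of $\CC$ to a bounded equicontinuous set. So $G_\al$ is compact.

If $g\ge0$ has time average $g_T\not\equiv0$, then $R_\al g\ge cg_T$. Therefore $G_\al^{n_0}g\ge c\underline K^{n_0}g_T>0$. By the Krein--Rutman theorem, $r_\al>0$ is a simple eigenvalue with a strictly positive eigenfunction and a strictly positive eigenfunctional. This proves (1). Applying the eigenfunctional to $G_\al g-\rho g$ proves (2).

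For $\beta>\al$ we have $G_\beta\ga_\al<r_\al\ga_\al$ everywhere, so $r_\beta<r_\al$ by (2). Furthermore,
$$
\|G_\al-G_\beta\|\le\|k\|_\infty\int_\Om\Big(\frac1{\al+b}-\frac1{\beta+b}\Big)dx,\qquad \|G_\beta\|\le\frac C\beta .
$$
The spectral radius is continuous on compact operators \cite[Chapter IV, \S3]{Ka}. This proves (3), except for the last limit when $1/b\notin L^1(\Om)$.

For that limit we argue as in \cite{SV}. Let $O=\Om\cap B_\de(z)$ with $z\in\R^N$. By induction, $G_\al^n1\ge(j_0e^{-\omega}\int_O(\al+b)^{-1})^n$ on $\R\times O$. Hence
\begin{equation}\label{local}
r_\al\ge j_0e^{-\omega}\int_{\Om\cap B_\de(z)}\frac{dx}{\al+b}.
\end{equation}
If $1/b\notin L^1(\Om)$, then for some $z$ the right-hand side tends to infinity as $\al\to0^+$.
\end{proof}

If $D>D_*$, let $\al_1>0$ be the unique root of $Dr_\al=1$. If $D\le D_*$, let $\al_1=0$.

\begin{lemma}\label{lem-la}
One has $\la_p=\la_p'=\la_1=\la_*-\al_1$. The spectral radius of $P$ on $C(\Ob)$ is $e^{\al_1T}$.
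\end{lemma}

\begin{proof}
Let $\al\in\mathbb C$ and $f\in\CC$. A solution of $w_t=(\BB-\al)w+f$ is $T$-periodic if and only if
$$
(e^{\al T}-P)w(0)=\int_0^Te^{\al s}U(T,s)f(s)ds.
$$
Since $U$ is invertible, the right-hand side ranges over all of $C(\Ob)$. By \eqref{conj}, $\la_*-\al\in\sigma(-L)$ if and only if $e^{\al T}\in\sigma(P)$. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Proposition V.4.1]{Sch}. Thus $\la_1=\la_*-T^{-1}\ln r(P)$.

Now let $\al$ be real and $w\in\XX^{++}$. If $w_t\ge(\BB-\al)w$, then $Pw(0)\le e^{\al T}w(0)$, so $r(P)\le e^{\al T}$. The same holds with all inequalities reversed. Hence $\la_p\le\la_1\le\la_p'$, and it suffices to prove $\la_p'\le\la_*-\al_1\le\la_p$.

For $\al>0$, the function $w=R_\al\ga_\al\in\XX^{++}$ satisfies
\begin{equation}\label{test}
w_t-(\BB-\al)w=(1-Dr_\al)\ga_\al .
\end{equation}
If $D>D_*$, the choice $\al=\al_1$ gives both inequalities.

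If $D\le D_*$, the right-hand side of \eqref{test} is positive for every $\al>0$, so $\la_p\ge\la_*$. Given $\ep>0$, take a nonzero nonnegative $f\in C(\Ob)$ supported in $\{b<\ep\}$. Then $(\BB(t)+\ep)f\ge0$. By Lemma \ref{lem-pos}, $w(t)=U(t,t-T)f$ belongs to $\XX^{++}$, and
$$
w_t=\BB(t)w-U(t,t-T)\BB(t)f\le(\BB(t)+\ep)w.
$$
Therefore $\la_p'\le\la_*+\ep$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
(1)--(3) Let $\vp=e^Aw\in\EE$ have eigenvalue $\la_*-\al$, and put $g=DKw\in\CC$. Then
\begin{equation}\label{weq}
w_t+(\al+b)w=g\,dx.
\end{equation}
Since $e^{\al t}w$ is a nonzero nonnegative solution of \eqref{veq}, Lemma \ref{lem-pos}(3) gives $g>0$. Integration of \eqref{weq} over a period yields the identity of measures
$$
\big(1-e^{-(\al+b)T}\big)w(t)=\Big(\int_0^Te^{-(\al+b)s}g(t-s,\cdot)ds\Big)dx .
$$
On $F=\{\al+b\le0\}$ the left-hand side is nonpositive, while the right-hand side has a positive density. So $F$ is null for $dx$, which forces $\al\ge0$. Thus $F=\emptyset$ if $\al>0$, and $F=\Sigma$ if $\al=0$.

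Outside $F$, the identity says that $w=R_\al g\ge c/(\al+b)$. Since $w(t)$ is a finite measure, $\al\in\mathcal I$. By \eqref{weq}, the restriction of $w(t)$ to $F$ is a measure $\nu\ge0$ independent of $t$. We conclude that
\begin{equation}\label{fixed}
w=\nu+R_\al g,\qquad g=DK\nu+DG_\al g .
\end{equation}

If $\nu=0$, Lemma \ref{lem-G}(2) shows that $Dr_\al=1$ and that $g$ is a multiple of $\ga_\al$. Then $D\ge D_*$ and $\al=\al_1$. If $\nu\ne0$, then $\al=0$, and $K\nu$ is nonnegative and nonzero. Lemma \ref{lem-G}(2) now gives $Dr_0<1$. Then $D<D_*$, $g=g_\nu$ and $\vp=\vp_\nu$. In both cases the eigenvalue is $\la_1$, by Lemma \ref{lem-la}.

Conversely, take $(\nu,g)=(0,\ga_{\al_1})$ if $D\ge D_*$. If $D<D_*$, take a nonzero $\nu\ge0$ on $\Sigma$ and $g=g_\nu$, which is nonnegative by the Neumann series. The measure $w$ in \eqref{fixed}, with $\al=\al_1$, belongs to $C^1(\R;\MM)$ by dominated convergence. It satisfies \eqref{weq} and $g=DKw$, so $e^Aw\in\EE$.

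The bounds in (2) hold because $\ga_0$ is bounded above and below by positive constants. The map in (3) is injective because $\vp_\nu(0)|_\Sigma=\nu$. Finally, for $\Re\al>0$ we have $\partial_t-\BB+\al=(I-DG_\al)R_\al^{-1}$. Here $G_\al$ is compact, analytic in $\al$, and small for large real $\al$. By the analytic Fredholm theorem, $\la_1$ is isolated when $D>D_*$.

(4) The equalities are in Lemma \ref{lem-la}. If $D>D_*$, the eigenfunction attains both extrema. Let $D\le D_*$, $w\in\XX^{++}$ and $g=DKw>0$. The inequality $w_t+bw\ge g$ is impossible, since it gives $w_t>0$ on $\R\times\Sigma$.

Suppose that $w_t+bw\le g$. Then $w\le Rg$ outside $\Sigma$, so $g\le DGg$. Since $Dr_0\le1$, Lemma \ref{lem-G}(2) gives $g=DGg$, that is, $K(Rg-w)=0$. Hence $w=Rg\ge c/b$ almost everywhere, contradicting the boundedness of $w$. So neither extremum is attained.

For $\phi=e^Aw$, the quotient in \eqref{minmax} is $(w_t+bw)/Kw$. Its maximum is nonnegative, because $w_t$ vanishes somewhere. If $D_*>0$, the maximum exceeds $D_*$ by the preceding paragraph. For $w=R_\al\ga_\al$ the quotient equals $1/r_\al$, which tends to $D_*$ as $\al\to0^+$.
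\end{proof}

\section{Liouville theorem and global dynamics}\label{sec3}

To prove Theorem \ref{B}, we study the normalized period map $S=e^{-\al_1T}P$ on $\MM$. Since $A(nT,\cdot)=0$, we have $u(nT;\mu)=e^{-\la_1nT}S^n\mu$. By Lemma \ref{lem-pos}(2),
\begin{equation}\label{PH}
P=e^{-Tb}+H,
\end{equation}
where $H$ has a continuous nonnegative kernel. We first show that positive orbits of $S$ neither grow nor decay exponentially.

\begin{lemma}\label{lem-sub}
For each $\ep>0$ there is $C_\ep$ such that, for all $n\ge0$ and all nonnegative $\mu\in\MM$,
$$
C_\ep^{-1}e^{-\ep n}\|\mu\|\le\|S^n\mu\|\le C_\ep e^{\ep n}\|\mu\|.
$$
\end{lemma}

\begin{proof}
By \eqref{PH}, $P^n=e^{-nTb}+\sum_{j=0}^{n-1}P^{n-1-j}He^{-jTb}$. The operator $H$ is bounded from $\MM$ to $C(\Ob)$, and on $C(\Ob)$ the spectral radius of $P$ is $e^{\al_1T}\ge1$. This gives the upper bound.

Since $S\mu\ge c\|\mu\|dx$, it suffices to prove the lower bound for $\mu=dx$. If $D>D_*$, then $S$ fixes a positive continuous function, so $\|S^n1\|\ge c$. If $D\le D_*$, then $S=P\ge e^{-Tb}$, so $\|S^n1\|\ge e^{-\ep n}|\{x\in\Om:Tb(x)<\ep\}|$.
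\end{proof}

The next lemma takes the place of a spectral gap. It uses the fact that a fixed proportion of the population does not jump during one period.

\begin{lemma}\label{lem-ratio}
There is a sequence $\ep_n\to0$ such that
$$
\|S^n\mu-S^{n-1}\mu\|\le\ep_n\|S^n\mu\|\quad\text{for all nonnegative }\mu\in\MM .
$$
\end{lemma}

\begin{proof}
By \eqref{PH}, $S\ge pI$ for some $p\in(0,1)$. Write $S=pI+(1-p)Q$ with $Q\ge0$. Since $r(Q)\in\sigma(Q)$, the number $p+(1-p)r(Q)$ belongs to $\sigma(S)$. Lemma \ref{lem-sub} gives $r(S)\le1$, and so $r(Q)\le1$.

With $\beta_{n,j}=\binom njp^j(1-p)^{n-j}$, the binomial formula gives
$$
S^n=\sum_{j=0}^n\beta_{n,j}Q^{n-j},\qquad S^{n-1}=\sum_{j=0}^n\frac j{np}\beta_{n,j}Q^{n-j}.
$$
The norm of $\MM$ is additive on nonnegative measures, so $\sum_j\beta_{n,j}\|Q^{n-j}\mu\|=\|S^n\mu\|$. Fix $\ep>0$. By Hoeffding's inequality, the sum of the $\beta_{n,j}$ with $|j-np|>\ep np$ is at most $2e^{-2\ep^2p^2n}$. Treating these indices separately, and using $|1-j/(np)|\le1/p$, we obtain
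$$
\|S^n\mu-S^{n-1}\mu\|\le\ep\|S^n\mu\|+\frac2p\,e^{-2\ep^2p^2n}\max_{j\le n}\|Q^j\|\,\|\mu\|.
$$
Since $r(Q)\le1$, we have $\max_{j\le n}\|Q^j\|=e^{o(n)}$. By Lemma \ref{lem-sub}, $\|\mu\|\le e^{o(n)}\|S^n\mu\|$ uniformly in $\mu$. The last term is therefore at most $\ep\|S^n\mu\|$ for all large $n$, independently of $\mu$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
(1) Extend $u$ to a nonnegative solution on $\R$, and put $\mu_m=e^{\la_1mT}u(mT)$ for $m\in\mathbb Z$. For every $n\geq1$ we have $\mu_0=S^n\mu_{-n}$ and $\mu_{-1}=S^{n-1}\mu_{-n}$. Lemma \ref{lem-ratio} gives $\|\mu_0-\mu_{-1}\|\le\ep_n\|\mu_0\|$, so $\mu_0=\mu_{-1}$. By forward and backward uniqueness, $e^{\la_1t}u(t)$ is $T$-periodic, and hence belongs to $\EE$. The remaining assertions follow from Theorem \ref{A}.

(2) Let $\Phi(\tau)\mu=u(\tau;\mu)$. For $\tau\in[0,T]$ and $\mu\ge0$ we have
\begin{equation}\label{Phi}
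\|\Phi(\tau)\|\le C,\qquad\|\Phi(\tau)\mu\|\ge c\|\mu\|,\qquad u(nT+\tau;\mu)=e^{-\la_1nT}\Phi(\tau)S^n\mu .
\end{equation}
The claim follows from $\|S^{n+1}\mu-S^n\mu\|\le\|S\|\ep_n\|S^n\mu\|$.

(3) and (4) Take nonzero $\mu_j\ge0$ and $t_j=n_jT+\tau_j\to\infty$ with $\tau_j\in[0,T]$. It suffices to prove the limits along a subsequence. Put $\pi_j=S^{n_j}\mu_j/\|S^{n_j}\mu_j\|$. We may assume that $\tau_j\to\tau$ and $\pi_j\wto\pi$, where $\pi$ is a probability measure.

By Lemma \ref{lem-ratio}, $\|S\pi_j-\pi_j\|\to0$. Since $H$ has a continuous kernel, $H\pi_j\to H\pi$ uniformly. Hence $S\pi=\pi$, so $\pi=\vp(0)$ for some $\vp\in\EE$. The operator $\Phi(\tau)$ is norm continuous in $\tau$, and it preserves weak convergence by Lemma \ref{lem-pos}(2). Thus $\hat u(t_j;\mu_j)$ and $\hat\vp(t_j)$ both converge weakly to $\hat\vp(\tau)$. This proves (4).

Now let $D\ge D_*$. By \eqref{Phi}, it is enough to show that $\|\pi_j-\pi\|\to0$. From \eqref{PH},
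$$
(e^{\al_1T}-e^{-Tb})(\pi_j-\pi)=H(\pi_j-\pi)+e^{\al_1T}(\pi_j-S\pi_j)\to0\quad\text{in norm}.
$$
If $\al_1>0$, we are done. If $D=D_*$, we obtain norm convergence on $\{b\ge\ep\}$ for every $\ep>0$. Since $\pi_j$ and $\pi$ have the same mass,
$$
\limsup_{j\to\infty}\|\pi_j-\pi\|\le2\pi(\{b<\ep\}).
$$
As $\ep\to0$, the right-hand side tends to $2\pi(\Sigma)$, which is zero by Theorem \ref{A}(2).
\end{proof}

\begin{remark}
The uniformity in $\mu$ carries (3) and (4) over to nonlinear equations in the extinction regime. Replace $au$ in \eqref{eq} by $f(t,x,u)$, where $f(t,x,s)=a(t,x)s+o(s)$ uniformly as $s\to0$. Let $\tilde u$ be a positive continuous solution with $\|\tilde u(t)\|_\infty\to0$. For fixed $n$ and $t\in[nT,(n+1)T]$, comparison gives
$$
\tilde u(mT+t)=(1+o(1))\,u(t;\tilde u(mT))\quad\text{uniformly as }m\to\infty.
$$
Letting $m\to\infty$ and then $n\to\infty$, we obtain (3) and (4) for $\tilde u/\|\tilde u\|$.
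\end{remark}

\section{Selection of the limit below the threshold}\label{sec4}

Throughout this section $0<D<D_*$. We write $\ga=\ga_0$ and $\kappa=D/D_*<1$, so that
\begin{equation}\label{kappa}
DG\ga=\kappa\ga .
\end{equation}
Note that $\int_0^\infty Z=\int_\Om1/b<\infty$. Since $Z(t)\ge c_\ep e^{-\ep t}$ for every $\ep>0$, the measures $\xi_t$ concentrate on $\Sigma$. Consequently, for each fixed $M$,
\begin{equation}\label{long}
\int_\Om(e^{Mb}-1)e^{-tb}dx=Z(t-M)-Z(t)=o(Z(t))\quad\text{as }t\to\infty.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{C}}]
Let $v=e^{\la_1t-A}u$, which solves \eqref{veq}, and put $g(t)=DK_tv(t)\geq0$. Then $h=u_0+\int_0^\infty g(s)ds$, and
\begin{equation}\label{duh}
v(t)=e^{-tb}u_0+\int_0^te^{-sb}g(t-s)ds .
\end{equation}

(1) Put $f(t)=DK_t(e^{-tb}u_0)$, and extend $f$ and $g$ by zero to $t<0$. The integral formula defining $G$ makes sense for all nonnegative measurable functions on $\R\times\Ob$. With this convention, \eqref{duh} gives the Volterra equation $g=f+DGg$. Hence $g=\sum_{j\ge0}(DG)^jf$.

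For $q\ge0$, let $q^\#(t)=\sum_{n\in\mathbb Z}q(t+nT)$. By Tonelli's theorem and the periodicity of $k$, we have $(Gq)^\#=Gq^\#$. Also,
$$
f^\#\le D\|k\|_\infty\int_\Om\frac{u_0}{1-e^{-Tb}}\,dy\le C\ga\int_\Om\frac{u_0}b\,dy.
$$
By \eqref{kappa}, $g^\#\le C(1-\kappa)^{-1}\ga\int_\Om u_0/b$. Integration over a period gives the bound on $h-u_0$.

For $s\ge1$, Lemma \ref{lem-pos} gives $v(s)\ge c\|v(s-1)\|\ge c\|v(s)\|$ and $v(s)\ge e^{-(s-1)b}v(1)\ge ce^{-sb}$. Therefore
\begin{equation}\label{harn}
\min_{\Ob}g(s)\ge c\|g(s)\|_\infty\quad\text{and}\quad\min_{\Ob}g(s)\ge cZ(s),\qquad s\ge1 .
\end{equation}
It follows that $\int_0^\infty\|g(s)\|_\infty ds<\infty$, so $h$ is continuous and positive.

(2) \emph{Step 1: decomposition of the error.} Write $g^t=g_{\nu_t}\in\CC$. The map $\nu\mapsto g_\nu$ is linear and bounded. By \eqref{long},
\begin{equation}\label{gt}
\|g^t\|_\infty\le CZ(t),\qquad\sup_{0\le s\le M}\|g^{t-s}-g^t\|_\infty=o(Z(t)).
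\end{equation}
Define
$$
\eta(t)=v(t)-he^{-tb}-(Rg^t)(t),\qquad\zeta(t)=g(t)-g^t(t).
$$
Formula \eqref{asym} is equivalent to $\|\eta(t)\|=o(Z(t))$. Since $g^t=DK\nu_t+DGg^t$, we have
\begin{equation}\label{zeta}
\zeta(t)=DK_t\eta(t).
\end{equation}

For $M\ge1$ and $t>2M$, split \eqref{duh} as
\begin{equation}\label{split}
v(t)=\int_0^Me^{-sb}g(t-s)ds+Y_M(t)+e^{-tb}\Big[u_0+\int_0^Me^{sb}g(s)ds\Big],
\end{equation}
where $Y_M(t)=\int_M^{t-M}e^{-sb}g(t-s)ds$. This gives
\begin{equation}\label{eta}
\eta(t)=\int_0^Me^{-sb}\zeta(t-s)ds+Y_M(t)+\rho_M(t),
\end{equation}
with
\begin{align*}
\rho_M(t)={}&\int_0^Me^{-sb}(g^{t-s}-g^t)(t-s)ds-\int_M^\infty e^{-sb}g^t(t-s)ds\\
&+e^{-tb}\Big[\int_0^M(e^{sb}-1)g(s)ds-\int_M^\infty g(s)ds\Big].
\end{align*}
By \eqref{long} and \eqref{gt},
\begin{equation}\label{rho}
\limsup_{t\to\infty}\frac{\|\rho_M(t)\|}{Z(t)}\le C\int_M^\infty\big(Z(s)+\|g(s)\|_\infty\big)ds\to0\quad\text{as }M\to\infty .
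\end{equation}

\emph{Step 2: necessity of \eqref{S}.} If $\|\eta\|=o(Z)$, then $\|\zeta\|_\infty=o(Z)$ by \eqref{zeta}. Then \eqref{long}, \eqref{eta} and \eqref{rho} imply
\begin{equation}\label{Y}
\lim_{M\to\infty}\limsup_{t\to\infty}\frac{\|Y_M(t)\|}{Z(t)}=0 .
\end{equation}
By \eqref{harn}, $\|Y_M(t)\|\ge c\int_M^{t-M}Z(s)Z(t-s)ds$. Hence \eqref{S} holds.

\emph{Step 3: sufficiency of \eqref{S}.} Let
$$
F(t)=\max_{0\le s\le t,\ x\in\Ob}\ \frac{g(s,x)}{\ga(s,x)Z(s)}.
$$
Apply $DK_t$ to \eqref{split}, and use \eqref{kappa} for the first term. We get
$$
\frac{g(t,x)}{\ga(t,x)Z(t)}\le\Big[\kappa\frac{Z(t-M)}{Z(t)}+\frac C{Z(t)}\int_M^{t-M}Z(s)Z(t-s)ds\Big]F(t)+C_M,
$$
where $C$ does not depend on $M$. By \eqref{S} and \eqref{long}, we can fix $M$ and $t_1$ so that the bracket is at most $(1+\kappa)/2$ for $t\ge t_1$. Since $F$ is nondecreasing, it follows that $F(t)\le\max\{F(t_1),2C_M/(1-\kappa)\}$ for all $t$. Thus $g\le CZ$, and \eqref{Y} follows from \eqref{S}.

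By this bound and \eqref{gt}, the number
$$
\ell=\limsup_{t\to\infty}\ \max_{x\in\Ob}\frac{|\zeta(t,x)|}{\ga(t,x)Z(t)}
$$
is finite. Apply $DK_t$ to \eqref{eta}, and let $t\to\infty$ and then $M\to\infty$. By \eqref{zeta}, \eqref{kappa}, \eqref{long}, \eqref{rho} and \eqref{Y}, we obtain $\ell\le\kappa\ell$. So $\ell=0$. Returning to \eqref{eta}, we conclude that $\|\eta\|=o(Z)$.

(3) Suppose that $\xi_{t_j}\wto\xi$ along a sequence $t_j\to\infty$. Then $\xi$ is a probability measure on $\Sigma$, and $K(h\xi_{t_j})\to K(h\xi)$ in $\CC$. Since $\nu_t=Z(t)h\xi_t$, formulas \eqref{phinu} and \eqref{asym} give
$$
Z(t_j)^{-1}e^{\la_1t_j}u(t_j)-\vp_{h\xi}(t_j)\wto0 .
$$
This proves the last assertion. It also shows that the weak limit points of $\hat u(nT)$ are the measures $\hat\vp_{h\xi}(0)$, where $\xi$ runs over the limit points of $\xi_{nT}$. By \eqref{long}, these $\xi$ are all the limit points of $\xi_t$. The restriction of $\hat\vp_{h\xi}(0)$ to $\Sigma$ is a positive multiple of $h\xi$, so it determines $\xi$. The equivalence follows.
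\end{proof}

\begin{remark}\label{rem-ex}
Let $V(\ep)=|\{x\in\Om:b(x)<\ep\}|$, so that $Z(t)=\int_0^\infty V(s/t)e^{-s}ds$. If $V(2\ep)\le CV(\ep)$ for all $\ep>0$, then $Z(t/2)\le CZ(t)$. Condition \eqref{S} follows, because
$$
\int_M^{t-M}Z(s)Z(t-s)ds\le2Z(t/2)\int_M^\infty Z(s)ds .
$$

For an example without convergence, let $a=-b$ be independent of $t$, with $b>0$ except at two zeros $x_1,x_2\in\Om$. Take $b$ radially increasing near these points, in such a way that they contribute $\ep^2$ and $\ep^2(2+\sin\ln\ep)$, respectively, to $V(\ep)$ for small $\ep$. This is possible because both functions are strictly increasing. Then $1/b\in L^1(\Om)$ and \eqref{S} holds. The two points contribute
$$
2+o(1)\qquad\text{and}\qquad 4+\Im\big(\Gamma(3+i)\,t^{-i}\big)+o(1)
$$
to $t^2Z(t)$, so $\xi_t$ does not converge. By Theorem \ref{C}(3), if $D<D_*$, then $\hat u(nT;u_0)$ has no weak limit for any nonzero nonnegative $u_0\in C(\Ob)$.
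\end{remark}

\section{Size of the threshold and effects of the period}\label{sec5}

We now assume $1/b\in L^1(\Om)$ and prove Theorem \ref{D}. Let $\overline G$ be the operator $G$ for the coefficient $a_T$, so that $\overline D_*=1/r(\overline G)$. On time-independent functions it acts by $\overline Gq=\int_\Om J(\cdot-y)q(y)b(y)^{-1}dy$. Since $\|\overline G^n\|=\|\overline G^n1\|_\infty$, its spectral radius does not depend on $T$.

\begin{proof}[{\bf Proof of Theorem \ref{D}(1)}]
We have $r(\overline G)\le\|\overline G\|=\Lambda$. Cover the support of $J$ by $n_J$ balls of radius $\de$. Inequality \eqref{local} for the coefficient $a_T$, with $\al=\omega=0$, gives $\Lambda\le C_Jr(\overline G)$, where $C_J=n_J\|J\|_\infty/j_0$. This constant is invariant under scaling. Also $0\le G\le e^\omega\overline G$, so $D_*\ge e^{-\omega}\overline D_*$.

For the upper bound, let $\vp=e^AR\ga_0$. On $\R\times(\Om\setminus\Sigma)$ this function is continuous and comparable to $1/b$, and it satisfies
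\begin{equation}\label{crit}
\vp_t=(a-\bar a)\vp+D_*\int_\Om J(x-y)\vp(t,y)dy .
\end{equation}
Put $z=\exp(\frac1T\int_0^T\ln\vp\,dt)\in L^1(\Om)$ and $q=\int_\Om J(\cdot-y)z(y)dy\in C(\Ob)$. Divide \eqref{crit} by $\vp$ and average over a period. Jensen's inequality gives
\begin{equation}\label{jensen}
b(x)=D_*\int_\Om J(x-y)\,\frac1T\int_0^T\frac{\vp(t,y)}{\vp(t,x)}dt\,dy\ge D_*\frac{q(x)}{z(x)}.
\end{equation}
Thus $z\ge D_*q/b$, and so $q\ge D_*\overline Gq$. Lemma \ref{lem-G}(2) yields $D_*\le\overline D_*$.

Suppose that $D_*=\overline D_*$. The same lemma gives $q=D_*\overline Gq$. Hence $z=D_*q/b$ on $\Om\setminus\Sigma$, and \eqref{jensen} is an equality. By the equality case of Jensen's inequality and by continuity, $\vp(t,y)/\vp(t,x)$ is independent of $t$ whenever $x,y\in\Om\setminus\Sigma$ and $|x-y|<\de$. The set $\Om\setminus\Sigma$ is dense in the connected set $\Ob$, so any two of its points are joined by a finite chain of such pairs. Therefore $\vp=\chi(t)z(x)$ for some function $\chi$, and \eqref{crit} becomes $\chi'/\chi=a-a_T$. Conversely, if $a-a_T$ is independent of $x$, then $G=\overline G$.
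\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{D}(2)}]
The first limit follows from (1), since $\omega=O(T)$. For the second, let $T\ge1$. After rescaling time, $e^AGe^{-A}$ becomes the following operator on $1$-periodic functions:
$$
(\mathcal G_Tq)(t,x)=T\int_\Om J(x-y)\int_{-\infty}^t\exp\Big(T\int_s^t[\mathsf a(\tau,y)-\bar a]d\tau\Big)q(s,y)\,ds\,dy .
$$
Thus $r(\mathcal G_T)=1/D_*$. By periodicity, the integral over $(-\infty,t)$ equals $(1-e^{-Tb(y)})^{-1}$ times the integral over $(t-1,t)$. We have $T/(1-e^{-Tb})\le T+1/b$, and the integral of this function over $\Om$ is at most $CT$. Iteration gives $\mathcal G_T^n1\le(CT)^ne^{Tm_n}$. Hence
\begin{equation}\label{up}
r(\mathcal G_T)\le CTe^{T\Theta}.
\end{equation}

For the reverse bound, fix $n$. Choose an admissible configuration $(t_j,x_j)$ whose value exceeds $m_n-1$. After an integer shift and a small perturbation, we may assume $t_0<\dots<t_n$ and $t_n\in(0,1)$. Restrict the integration variables in $\mathcal G_T^n1(t,x)$ to a small neighborhood of this configuration, with $(t,x)$ near $(t_n,x_n)$. This gives
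$$
\int_0^1\!\!\int_\Om\mathcal G_T^n1\,dx\,dt\ge c_ne^{T(m_n-1)},
$$
where $c_n>0$ is independent of $T$. Let $C_0=\|\mathsf a-\bar a\|_\infty$. For $q\ge0$ we have $\mathcal G_Tq\ge ce^{-C_0T}\underline K\int_0^1q(s,\cdot)ds$, with $c$ independent of $T$. By Lemma \ref{lem-pos}(1),
$$
r(\mathcal G_T)^{n+n_0}\ge\min\mathcal G_T^{n+n_0}1\ge c_n'e^{T(m_n-1-n_0C_0)}.
$$
Letting $T\to\infty$ and then $n\to\infty$, we get $\liminf_{T\to\infty}T^{-1}\ln r(\mathcal G_T)\ge\Theta$. Together with \eqref{up}, this proves the limit.

If $x_0$ maximizes $\mathsf a(t,\cdot)$ for all $t$, then $\mathsf a(\cdot,x_0)-\bar a$ has mean zero and dominates $\mathsf a-\bar a$. So $m_n$ is bounded and $\Theta=0$.

If there is no such point, then $\int_0^1\max_x\mathsf a(t,x)dt>\bar a$. By uniform continuity, there is a $1$-periodic step function $X:\R\to\Om$ with $\int_0^1[\mathsf a(t,X(t))-\bar a]dt>0$. Replace each jump of $X$ by a finite chain of jumps shorter than $\de$, all made at the same instant. The resulting path is admissible, and it has a fixed positive gain and a fixed number of jumps per period. Hence $\Theta>0$.
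\end{proof}

\end{document}
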